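# Traveling pulses of the FitzHugh–Nagumo system around an obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar pulse of the FitzHugh–Nagumo system with slow recovery that meets a compact obstacle in $\mathbb R^N$, $N\ge2$. For every obstacle, there is a unique entire solution converging exponentially to the pulse as $t\to-\infty$. If the scalar Nagumo front propagates completely around the obstacle, this solution converges uniformly to the same pulse as $t\to+\infty$, at an algebraic rate and with no phase shift. This covers all star-shaped and all directionally convex obstacles, and extends the theorem of Berestycki, Hamel and Matano to a system without comparison principle. We also describe the solution, uniformly in space and time, in the singular limit. The main tool is a weighted estimate for the phases of the front and the back of the pulse, which is uniform in the ratio of time scales.

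## 1. Introduction

Our subject is the FitzHugh–Nagumo system in an exterior domain,
$$
\begin{cases}
u_t=\Delta u+f(u)-v,\quad v_t=\varepsilon(u-\gamma v),& t\in\mathbb R,\ x\in\Omega=\mathbb R^N\setminus K,\\
\partial_\nu u=0,& t\in\mathbb R,\ x\in\partial\Omega.
\end{cases}\tag{1.1}
$$
Here $N\ge2$, $x=(x_1,y)\in\mathbb R\times\mathbb R^{N-1}$, and $\nu$ is the outward normal. We make two standing assumptions.

- **(A1)** $K$ is the closure of a bounded open set with smooth boundary, and $\Omega$ is connected.
- **(A2)** $f(u)=u(1-u)(u-a)$ with $0<a<1/2$, while $0<\gamma<4$ and $\varepsilon>0$ is small.

By (A2), the rest state $(0,0)$ is the only constant equilibrium. System (1.1) is the basic model of an excitable medium, such as cardiac tissue, with an inexcitable region $K$. Since $u$ activates $v$ and $v$ inhibits $u$, it does not preserve order.

For $\varepsilon=0$ and $v=0$, it reduces to the Nagumo equation
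$$
w_t=\Delta w+f(w)\ \text{ in }\Omega,\qquad \partial_\nu w=0\ \text{ on }\partial\Omega. \tag{1.2}
$$
In $\mathbb R^N$ this equation has the front $\phi(x_1+c_0t)$, where $\phi(z)=(1+e^{-z/\sqrt2})^{-1}$ and $c_0=(1-2a)/\sqrt2$. With $u_*=2(1+a)/3$ and $v_*=f(u_*)$, one has
$$
f(u_*-s)=v_*-f(s). \tag{1.3}
$$
Thus $u_*-\phi$ is a wave with the same speed at the level $v=v_*$, called the back.

For small $\varepsilon$, the front and the back combine into the *fast pulse* $(U,V)(x_1+ct)$, where
$$
U''-cU'+f(U)-V=0,\qquad cV'=\varepsilon(U-\gamma V),\qquad (U,V)(\pm\infty)=(0,0). \tag{1.4}
$$
It goes back to Carpenter [5] and Hastings [10]. We use the following description, for which see [13] and [6]. After a translation, there is $Z=Z_\varepsilon>0$ such that:

- **(F1)** As $\varepsilon\to0$, one has $c\to c_0$, and $(U,V)\to(\phi,0)$ and $(U,V)(Z+\cdot)\to(u_*-\phi,v_*)$ in $C^2_{\rm loc}(\mathbb R)$.
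- **(F2)** For each $\eta>0$ there is $M>0$ such that, for small $\varepsilon$, the point $(U,V)(z)$ is within $\eta$ of $(0,0)$ if $z\le-M$, of $\{(s,f(s)):u_*\le s\le1\}$ if $M\le z\le Z-M$, and of $\{(s,f(s)):u_*-1\le s\le0\}$ if $z\ge Z+M$.

We put $Z_1=0$, $Z_2=Z$ and $d(z)=\min(|z|,|z-Z|)$.

For the scalar equation, the effect of an obstacle was determined by Berestycki, Hamel and Matano [2]. Problem (1.2) has a unique entire solution $0\le w\le1$ such that
$$W(t,x):=w(t,x)-\phi(x_1+c_0t)\to0\quad\text{uniformly as }t\to-\infty.$$
The front is said to *propagate completely* if
$$
w(t,\cdot)\to1\ \text{ locally uniformly in }\overline\Omega\text{ as }t\to+\infty. \tag{1.5}
$$
They proved that (1.5) implies $W\to0$ as $|t|+|x|\to\infty$. They also proved that (1.5) holds if $K$ is star-shaped or directionally convex with respect to a hyperplane, and that it fails for some $K$. The problem has since been studied for lattices [11], nonlocal diffusion [4], periodic media [18] and cooperative systems [21]. All these works rest on the comparison principle.

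Without that principle, the known results are perturbative. The fast pulse is stable on the line [12, 22], in higher dimensions [20], and on cylindrical surfaces [19]. Kapitula [14] and de Rijk and van Winden [8] treat small perturbations of planar waves in parabolic systems. As observed in [11], an obstacle is a strong perturbation, while such methods give little information on the basin of attraction. Excitation waves can in fact detach from obstacles and curl into spirals [1]. To our knowledge, it has remained open whether the pulse is restored behind an obstacle, even a disk.

We answer this question for slow recovery. The first theorem needs no geometric condition.

**Theorem 1.1.** *Let $\lambda=ac_0/32$. For all sufficiently small $\varepsilon>0$, system (1.1) has exactly one bounded entire solution $(u,v)$ such that*
$$
\sup_{x\in\overline\Omega}\big|(u,v)(t,x)-(U,V)(x_1+ct)\big|=O(e^{\lambda t})\quad\text{as }t\to-\infty. \tag{1.6}
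$$

Our main result is that this solution returns to the pulse.

**Theorem 1.2.** *Assume (1.5). There are $\varepsilon_0=\varepsilon_0(N,a,\gamma,K)>0$ and $\beta=\beta(N)>0$ such that, for each $\varepsilon\in(0,\varepsilon_0)$, the solution of Theorem 1.1 satisfies*
$$
\sup_{x\in\overline\Omega}\big|(u,v)(t,x)-(U,V)(x_1+ct)\big|=O(t^{-\beta})\quad\text{as }t\to+\infty, \tag{1.7}
$$
$$
\sup_{t\in\mathbb R}\big|(u,v)(t,x)-(U,V)(x_1+ct)\big|\to0\quad\text{as }|x|\to\infty. \tag{1.8}
$$
*In particular, this holds if $K$ is star-shaped or directionally convex in the sense of [2].*

Thus no spiral or secondary wave is left behind, and every bounded region returns to rest. The last theorem describes the whole interaction. It also shows that (1.5) is exactly the condition for the front and the back to keep widths bounded independently of $\varepsilon$.

**Theorem 1.3.** *If (1.5) holds, then, uniformly in $\mathbb R\times\overline\Omega$ as $\varepsilon\to0$,*
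$$
u=U(x_1+ct)+W(t,x)-W(t-Z/c,x)+o(1),\qquad v=V(x_1+ct)+o(1). \tag{1.9}
$$
*Moreover, (1.5) is equivalent to*
$$
\lim_{M\to\infty}\ \limsup_{\varepsilon\to0}\ \sup_{d(x_1+ct)\ge M}|u(t,x)-U(x_1+ct)|=0. \tag{1.10}
$$

**Remark 1.4.** The obstacle may have any size, but it is fixed before $\varepsilon$. We have not optimized $\beta$, and we make no claim about (1.7) when (1.5) fails.

The difficulty is that the obstacle creates a disturbance of order one twice: at the front and, a time of order $1/\varepsilon$ later, at the back. We remove the obstacle at the cost of a localized force, which is not small. We then give separate phases to the front and the back. Between them we use the phase that the front had when it passed the same point. With weights depending only on the position $x_1$, this yields an estimate that is linear in the force and uniform in $\varepsilon$. It requires only that $u-U$ be small outside a ball, and the scalar theorem of [2] provides this through a compactness argument.

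Section 2 collects auxiliary facts, and Theorem 1.1 is proved in Section 3. Section 4 contains the uniform estimate, from which Theorems 1.2 and 1.3 are deduced in Section 5.

## 2. Preliminaries

Constants $C$ may depend on $N,a,\gamma,K$, but not on $\varepsilon$. The symbol $o(1)$ refers to $\varepsilon\to0$. We always take $\varepsilon$ so small that $c_0/2\le c\le1$, and we set $\mu=a/8$, so that $\mu c\ge2\lambda$.

**Lemma 2.1.** *There is $M_0>0$ such that, for small $\varepsilon$,*
$$f'(U(z))\le-a/2\quad\text{if }d(z)\ge M_0,\tag{2.1}$$
$$|V'|\le C\varepsilon\text{ on }\mathbb R,\qquad V'\ge\varepsilon/C\text{ on }[M_0,Z-M_0],\qquad 1/C\le\varepsilon Z\le C,\tag{2.2}$$
$$|U'|+|U''|\le C(\varepsilon+e^{-\mu d(z)})\quad\text{on }\mathbb R,\tag{2.3}$$
$$|U'|+|U''|+\varepsilon^{-1}|V'|\le Ce^{\mu z}\quad\text{on }\mathbb R.\tag{2.4}$$
*For fixed $\varepsilon$, the pulse and its derivatives decay exponentially as $z\to+\infty$.*

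**Proof.** On both arcs in (F2) one has $f'\le-a$, and $s-\gamma f(s)>0$ on $[u_*,1]$. Together with (1.4) and $V(Z)-V(0)\to v_*>0$, this gives (2.1) and (2.2).

The function $g=U'$ is uniformly bounded and solves $-g''+cg'-f'(U)g=-V'$. Since $\mu^2+c\mu\le a/4$, the maximum principle on each component of $\{d>M_0\}$ gives
$$|g|\le C(\varepsilon+e^{-\mu|z|}+e^{-\mu|z-Z|}).$$
Local estimates bound $g'$ in the same way, which proves (2.3).

The characteristic equation of (1.4) at the origin is $(s^2-cs-a)(cs+\varepsilon\gamma)=\varepsilon$. Its roots are $1/\sqrt2+o(1)$, $-\sqrt2a+o(1)$ and $-\varepsilon(\gamma+1/a+o(1))/c$. Hence the pulse decays exponentially at both ends, and $B=\sup_{z\le-M_0}e^{-\mu z}|U(z)|$ is finite. For $z\le-M_0$ one has $|V|\le C\varepsilon Be^{\mu z}$ and, if $M_0$ is large, $(1-U)(U-a)\le-a/2$. The maximum principle in (1.4) gives $B\le C+C\varepsilon B$. So $B\le C$, and (2.4) follows from (1.4). $\square$

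We shall use the uniqueness of $w$ in the following form.

**Lemma 2.2.** *Let $\tilde w$ be a bounded solution of (1.2) for $t\le t_0$, with $\tilde w-\phi(x_1+c_0t)\to0$ uniformly as $t\to-\infty$. Then $\tilde w=w$. If $\Omega$ is replaced by $\mathbb R^N$, then $\tilde w=\phi(x_1+c_0t)$.*

**Proof.** Comparison with the constants $-\eta$ and $1+\eta$ gives $0\le\tilde w\le1$. Extend $\tilde w$ forward in time and apply the uniqueness statement of [2, Theorem 2.1]; see also [3, Theorem 1]. $\square$

Next we flatten the pulse near the obstacle. Let $K\subset B(0,L-1)$. Multiplying $x_1$ and $|x|$ by a cutoff, we obtain smooth functions $\xi(x)$ and $r(x)$ which vanish in $B(0,L-1)$ and equal $x_1$ and $|x|$ outside $B(0,L)$. Write
$$
(\hat U,\hat V)=(U,V)(\xi(x)+ct),\qquad \hat d=d(\xi(x)+ct),\qquad (P,Q)=(u-\hat U,v-\hat V).
$$
Then (1.1) becomes
$$
P_t-\Delta P-bP+Q=E,\qquad Q_t=\varepsilon(P-\gamma Q),\qquad \partial_\nu P=0, \tag{2.5}
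$$
where
$$b=\int_0^1f'(\hat U+sP)\,ds,\qquad E=U''(\xi+ct)(|\nabla\xi|^2-1)+U'(\xi+ct)\Delta\xi .$$
By Lemma 2.1,
$$
|E|+|(\hat U,\hat V)-(U,V)(x_1+ct)|\le C\min\big(e^{2\lambda t},\,\varepsilon+e^{-\mu\hat d}\big)\,\mathbf 1_{\{|x|\le L\}}. \tag{2.6}
$$

For large $B$, the rectangle $[-B,B]\times[-B/\gamma,B/\gamma]$ is invariant for every $\varepsilon$ (cf. [17]). A solution which is bounded for $t\le T$ satisfies
$$
Q(t,x)=\varepsilon\int_{-\infty}^te^{-\varepsilon\gamma(t-s)}P(s,x)\,ds. \tag{2.7}
$$
Parabolic $L^p$ estimates give Hölder bounds for $P$ and $\nabla P$, which $Q$ and $\nabla Q$ inherit through (2.7). Schauder estimates then bound $P_t$ and $D^2P$ in a Hölder norm. These bounds do not depend on $\varepsilon$. In particular, $P$ and $Q$ are uniformly Lipschitz.

The next lemma is a form of the method of coupled upper and lower solutions [16]; see [7] for its use in the FitzHugh–Nagumo system.

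**Lemma 2.3.** *Let $P,\Psi,b$ be bounded for $t\le T$, with $\Psi$ integrable in time at $-\infty$ and $|P|\le\Psi$ for $t\le t_0$. Suppose that, for $t_0<t\le T$, both $P$ and $\Psi$ satisfy the Neumann condition and, for some function $g$,*
$$
|P_t-\Delta P-bP|\le g+\varepsilon\int_{-\infty}^t|P|\,ds,\qquad \Psi_t-\Delta\Psi-b\Psi\ge g+\varepsilon\int_{-\infty}^t\Psi\,ds .
$$
*Then $|P|\le\Psi$ for $t\le T$.*

**Proof.** Let $n(t)=\sup_x(|P|-\Psi)_+$. Then $(\partial_t-\Delta-b)(\pm P-\Psi)\le\varepsilon\int_{t_0}^tn$. By the scalar maximum principle, $n(t)$ is at most a constant times $\int_{t_0}^tn$ on $[t_0,T]$. Hence $n\equiv0$. $\square$

## 3. Entire solution coming from a planar pulse

The barrier below is a linearized, two-layer version of the barriers of Fife and McLeod [9], in the exponentially growing form used for exterior domains in [21, Lemma 3.1].

**Lemma 3.1.** *There are $\eta,\sigma_0,T_0>0$ with the following property for small $\varepsilon$. Let $\Theta(z)=\eta+\phi'(z)+\phi'(z-Z)$. For $\lambda'\in[\lambda/2,\lambda]$ and $\sigma'\in[0,\sigma_0]$, the function*
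$$\Psi=\Psi_{\lambda',\sigma'}=e^{\lambda't-\sigma'r(x)}\,\Theta(\xi(x)+ct)$$
*satisfies $\partial_\nu\Psi=0$ and*
$$
\Psi_t-\Delta\Psi-f'(\hat U)\Psi-\varepsilon\int_{-\infty}^t\Psi\,ds\ge\frac\lambda4\Psi\quad\text{for }t\le-T_0. \tag{3.1}
$$

**Proof.** The boundary condition holds because $\xi=r=0$ near $K$. The equation for $\phi'$ gives
$$
c\Theta'-\Theta''-f'(U)\Theta=-\eta f'(U)+\sum_{j=1}^2\Big((c-c_0)\phi''(z-Z_j)+\big(f'(\phi(z-Z_j))-f'(U)\big)\phi'(z-Z_j)\Big).
$$
The sum tends to zero uniformly, by (F1) and (1.3). The term $-\eta f'(U)$ is positive where $d\ge M_0$. Elsewhere it is at least $-C\eta$, while $\Theta\ge\phi'(M_0)$. Fixing $\eta$ small, we find that the left side is at least $-\lambda\Theta/16$ for small $\varepsilon$.

Three further errors occur in (3.1), and each can be made at most $\lambda\Psi/16$.

- Replacing $x_1$ by $\xi$ costs $C(|\Theta'|+|\Theta''|)\Psi/\eta$ on $B(0,L)$. We take $T_0$ large.
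- The factor $e^{-\sigma'r}$ costs $C\sigma_0\Psi$, since $|\Theta'|\le\Theta$. We take $\sigma_0$ small.
- The integral term is at most $C\varepsilon\Psi/\eta$. We take $\varepsilon$ small.

As $\lambda'\ge\lambda/2$, inequality (3.1) follows. $\square$

**Proof of Theorem 1.1.** *Step 1: existence.* Let $\Psi=\Psi_{\lambda,\sigma_0}$. Choose $\delta_1>0$ such that $|P|\le\delta_1$ implies $b\le f'(\hat U)+\lambda/8$. By (2.6), we may increase $T_0$ so that $\Psi\le\delta_1/2$ and $|E|\le\lambda\Psi/8$ for $t\le-T_0$.

Let $(P_n,Q_n)$ solve (2.5) with zero data at $t=-n$, and extend it by zero to earlier times. It is bounded independently of $n$ and $\varepsilon$, by the invariant rectangles. Lemmas 2.3 and 3.1 give $|P_n|\le\Psi$ as long as $t\le-T_0$ and $|P_n|\le\delta_1$. By continuity, $|P_n|\le\Psi$ and $|Q_n|\le C\varepsilon\Psi$ for all $t\le-T_0$.

The estimates of Section 2 yield a subsequence converging to a bounded entire solution, which satisfies (1.6). The same estimates and (2.7) give, for all $t$,
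$$
|P|+|\nabla P|\le C\min(1,e^{\lambda t}),\qquad |Q|\le C\min(1,\varepsilon e^{\lambda t}). \tag{3.2}
$$

*Step 2: localization.* Fix $T>-T_0$. Lemma 2.3 applies on $[-T_0,T]$ with $g=|E|$ and the barrier $C'e^{-\sigma_0r}(e^{\lambda(t+T_0)}+e^{\Lambda(t+T_0)})$, where $C'$ and $\Lambda$ are large. Using (2.7) and local parabolic estimates for (2.5), we obtain
$$
|Q|+|P|+|P_t|+|\nabla P|+|D^2P|\le C_T\,e^{\lambda t-\sigma_0|x|}\quad\text{for }t\le T. \tag{3.3}
$$

*Step 3: uniqueness.* Let $(\bar u,\bar v)$ be another bounded solution satisfying (1.6). The difference of the two solutions is $O(e^{\lambda t})$. It solves (2.5) with $E=0$ and with a coefficient $b\le f'(\hat U)+\lambda/4$ for $t\le-T_1$, where $T_1\ge T_0$ is large.

For each $s>0$, the bound $|u-\bar u|\le s\Psi_{\lambda/2,0}$ holds for very negative $t$. By Lemmas 2.3 and 3.1, it holds for all $t\le-T_1$. Letting $s\to0$ and using (2.7), we see that the solutions agree for $t\le-T_1$, and hence for all $t$. $\square$

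## 4. A uniform estimate in the whole space

This section concerns the forced system
$$
\tilde u_t=\Delta\tilde u+f(\tilde u)-\tilde v+F,\qquad \tilde v_t=\varepsilon(\tilde u-\gamma\tilde v)\qquad\text{in }(-\infty,T]\times\mathbb R^N. \tag{4.1}
$$
Put $(\tilde P,\tilde Q)=(\tilde u,\tilde v)-(U,V)(x_1+ct)$ and $D=\varepsilon^{-1/5}$.

**Proposition 4.1.** *There is $\delta_0>0$ such that the following holds for all small $\varepsilon$ and all $T\in\mathbb R$, $A>0$. Suppose that $(\tilde P,\tilde Q)$ satisfies (3.3) with some constant $C_T$, and that*
$$
|\tilde P|\le\delta_0,\qquad |F|\le A\min(1,e^{\lambda t})\,e^{-|x|}. \tag{4.2}
$$
*If $t_0\le T$ and $d(x^0_1+ct_0)\le M\le D-2$, then*
$$
\int_{t_0-1}^{t_0}\int_{B(x^0,1)}\tilde P^2\,dx\,dt\le C_MA^2(1+|x_1^0|)^{-1/4}, \tag{4.3}
$$
*where $C_M$ is independent of $\varepsilon$, $T$, $A$ and $C_T$.*

It is essential that $A$ need not be small.

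### 4.1. Weighted norms and two linear lemmas

Throughout Section 4 we use the variables $(t,z,y)$, where $z=x_1+ct$, and $\partial_t$ is taken at fixed $z$. Let
$$0<\sigma\le\min(\mu/3,\ \lambda/2,\ \sigma_0/4)$$
be a small constant, to be fixed in Lemma 4.3. Set $\varpi(s)=(1+\sigma|s|)^{3/8}$. Then $\varpi(s+s')\le\varpi(s)\varpi(s')$ and $|\varpi'|\le\sigma\varpi$. For a function $g(t,z,y)$, define
$$
[g](z)=\Big(\int_{-\infty}^T\int_{\mathbb R^{N-1}}|g(t,z,y)|^2\,\varpi(z-ct)^2\,dy\,dt\Big)^{1/2}.
$$
For a function $G(z)$ and $\zeta\in\mathbb R$, define
$$N_\zeta(G)=\|e^{-\sigma|\cdot-\zeta|}G\|_{L^2(\mathbb R)},\qquad\text{and put}\qquad \|g\|_\zeta=N_\zeta([g]).$$
If $g$ does not depend on $z$, then
$$
[g](z)\le\varpi(z-z')\,[g](z'),\qquad [g(\cdot-\tau,\cdot)](z)\le[g](z-c\tau)\quad\text{for }\tau\ge0. \tag{4.4}
$$
We call a function *localized* if it is $O(e^{\lambda t-\sigma_0|y|})$ for $t\le T$, together with its first derivative in $t$ and its spatial derivatives up to order two. The implied constant is arbitrary and will not enter any estimate.

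**Lemma 4.2.** *Let $h(t,y)$ be localized, let $\kappa\ge0$, and put $g=h_t-\Delta_yh+\kappa h$. For all $z$, $y_0$ and $t\le T$,*
$$[h_t](z)+[\nabla_y^2h](z)+\kappa[h](z)\le C[g](z),\tag{4.5}$$
$$\|h(t,\cdot)\|_{L^2(B(y_0,1))}\le C(1+|z-ct|)^{-1/8}[g](z),\tag{4.6}$$
*with $C$ independent of $\kappa$ and $T$.*

**Proof.** Extend $g$ by zero for $t>T$ and take the Fourier transform in $y$. For $t\le T$,
$$\hat h(t,\eta)=\int_0^\infty e^{-(\kappa+|\eta|^2)s}\hat g(t-s,\eta)\,ds.$$
Thus $(\kappa+|\eta|^2)|\hat h(\cdot,\eta)|$ is at most a constant times the Hardy–Littlewood maximal function of $\hat g(\cdot,\eta)$. The weight $(1+|t|)^{3/4}$ belongs to the class $A_2$, and its $A_2$ constant is unchanged by translations and dilations. By Muckenhoupt's theorem [15], the maximal operator is therefore bounded on $L^2(\varpi(z-ct)^2dt)$, uniformly in $z$. Plancherel's identity and the equation give (4.5).

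Next, the heat semigroup maps $L^2(\mathbb R^{N-1})$ to $L^2(B(y_0,1))$ with norm at most $C\min(1,s^{-(N-1)/4})\le Cs^{-1/4}$. By Duhamel's formula and the Cauchy–Schwarz inequality, the left side of (4.6) is at most
$$
C[g](z)\Big(\int_0^\infty s^{-1/2}(1+|z-ct+cs|)^{-3/4}ds\Big)^{1/2}.
$$
The integral is at most $C(1+|z-ct|)^{-1/4}$. $\square$

Let $\psi$ be the multiple of $e^{-c_0z}\phi'(z)$ with $\int\psi\phi'=1$. It is positive, it decays at least like $e^{-\sqrt2a|z|}$ together with its derivatives, and $\psi''+c_0\psi'+f'(\phi)\psi=0$. Fix a smooth cutoff $0\le\chi\le1$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$. Set
$$
\psi_j(z)=\psi(z-Z_j)\,\chi\big((z-Z_j)/D\big),\qquad \mathcal Lp=p_t+cp_z-p_{zz}-\Delta_yp-f'(U(z))p .
$$

**Lemma 4.3.** *One can fix $\sigma$ so that the following holds for small $\varepsilon$. If $p(t,z,y)$ is localized and*
$$
\int p(t,z,y)\psi_j(z)\,dz=0\quad\text{for all }t\le T,\ y\in\mathbb R^{N-1},\ j=1,2, \tag{4.7}
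$$
*then $\|p\|_\zeta\le C\|\mathcal Lp\|_\zeta$ for all $\zeta\in\mathbb R$.*

**Proof.** Let $J\ge2M_0$ be large. Define $s(z)$ by $s(-\infty)=0$ and $s'=\frac{c_0}2\mathbf 1_{\{d\le J\}}$, so that $0\le s\le2c_0J$. Put
$$\ell=s(z)+\sigma|z-\zeta|-\ln\varpi(z-ct),\qquad g=e^{-\ell}p .$$
Integration by parts in $(z,y)$ gives
$$
\frac12\frac d{dt}\int g^2+\int\big(g_z^2+|\nabla_yg|^2+\Gamma g^2\big)=\int g\,e^{-\ell}\mathcal Lp, \tag{4.8}
$$
where $\Gamma=\ell_t+c\ell_z-\ell_z^2-f'(U)$. Until $J$ and $\sigma$ are fixed, constants are independent of both. Since $|\ell_t|\le\sigma$ and $|\ell_z-s'|\le2\sigma$,
$$
\Gamma\ge\tfrac{c_0^2}4\mathbf 1_{\{d\le J\}}-f'(U)-C\sigma-o(1).
$$

The self-adjoint operator $\mathcal H=-\partial_z^2+c_0^2/4-f'(\phi)$ has essential spectrum $[c_0^2/4+a,\infty)$. Its kernel contains the positive function $e_0=e^{c_0z/2}\psi\in L^2$, which is therefore the ground state. So there is $\kappa_0\in(0,a/2]$ such that
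$$\langle\mathcal HG,G\rangle\ge\kappa_0\|G\|_{L^2}^2-C\langle G,e_0\rangle^2\quad\text{for }G\in H^1(\mathbb R).$$
Choose nonnegative functions with $\eta_0^2+\eta_1^2+\eta_2^2=1$ and $|\eta_i'|\le C/J$, where for $j=1,2$ the function $\eta_j$ equals $1$ on $|z-Z_j|\le J/2$ and vanishes for $|z-Z_j|\ge J$. Fix $(t,y)$. Apply the last inequality to $\eta_1g$ and $\eta_2g$, using (F1) and (1.3), and apply (2.1) on the support of $\eta_0$. This yields
$$
\int(g_z^2+\Gamma g^2)\,dz\ge\big(\kappa_0-C\sigma-CJ^{-2}-o(1)\big)\int g^2dz-C\sum_{j=1}^2\langle g,\eta_je_0(\cdot-Z_j)\rangle^2 .
$$

By (4.7), $g$ is orthogonal to $e^{\ell(t,z)-\ell(t,Z_j)}\psi_j(z)$. Write $z'=z-Z_j$. The difference between this function and $\eta_je_0(z')$ is bounded by
$$
(e^{2\sigma|z'|}-1)\,e_0(z')\ \text{ if }|z'|\le J/2,\qquad 2e^{c_0z'_+/2+2\sigma|z'|}\psi(z')\ \text{ otherwise}.
$$
Its $L^2$ norm is thus as small as we wish for large $J$ and small $\sigma$. We fix $J$ and $\sigma$ so that $\int(g_z^2+\Gamma g^2)\,dz\ge\frac{\kappa_0}2\int g^2dz$ for small $\varepsilon$.

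Now integrate (4.8) over $(-\infty,T]$. There is no contribution from $t=-\infty$, because $p$ is localized. Since $s$ is bounded, the Cauchy–Schwarz inequality gives the result. $\square$

### 4.2. Proof of Proposition 4.1

Constants below are independent of $A$, of $T$ and of the small number $\delta_0$. We write $\omega(z)=\min(1,e^{\sigma z})$.

*Step 1: the phases.* Each layer receives a phase defined by orthogonality, as in [14]. By (F1) and dominated convergence,
$$
\int U'(z+h)\psi_j(z)\,dz=(-1)^{j-1}+O(|h|)+o(1). \tag{4.9}
$$
Hence there is a unique small $h_j(t,y)$ with
$$\int\big(\tilde u-U(z+h_j)\big)\psi_j\,dz=0.$$
It is a smooth function of $\int\tilde P\psi_j\,dz$, so it is localized and $|h_j|\le C\delta_0$. For $z\ge0$, define
$$
H(t,z,y)=\int_0^1h_1(t-z/c-s,y)\,ds,\qquad k(t,y)=h_2(t,y)-H(t,Z,y).
$$
The function $H$ is the phase left in the medium by the front, and it satisfies $H_t+cH_z=0$. The function $k$ measures the mismatch between this phase and that of the back.

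Take smooth cutoffs with uniformly bounded derivatives such that $\chi_1=1$ for $z\le D$, $\chi_1=0$ for $z\ge D+1$, $\chi_2=0$ for $z\le Z-D-1$, and $\chi_2=1$ for $z\ge Z-D$. Put $m=V'(Z-D)$, so that $\varepsilon/C\le m\le C\varepsilon$ by (2.2). Define
$$
\theta=\chi_1h_1+(1-\chi_1-\chi_2)H+\chi_2h_2,
$$
$$p=\tilde u-U(z+\theta),\qquad q=\tilde v-V(z+\theta)+m\chi_2k .$$
Then $p$ is localized and satisfies (4.7), and $|\theta|+|\theta_z|+|p|\le C\delta_0$. From (1.4) and (4.1),
$$
\mathcal Lp=\mathcal N-q+m\chi_2k+F-\mathcal R,\qquad q_t+cq_z+\varepsilon\gamma q=\varepsilon p+\mathcal T, \tag{4.10}
$$
where
$$
\begin{aligned}
\mathcal N&=f(U(z+\theta)+p)-f(U(z+\theta))-f'(U(z))p,\\
\mathcal R&=U'(z+\theta)(\theta_t+c\theta_z-\theta_{zz}-\Delta_y\theta)-U''(z+\theta)(2\theta_z+\theta_z^2+|\nabla_y\theta|^2),\\
\mathcal T&=-V'(z+\theta)\big(\chi_1\partial_th_1+\chi_2\partial_th_2+c\chi_1'(h_1-H)+c\chi_2'(h_2-H-k)\big)\\
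&\quad+c\chi_2'\big(m-V'(z+\theta)\big)k+m\chi_2(k_t+\varepsilon\gamma k).
\end{aligned}
$$
Note that $|\mathcal N|\le C\delta_0|p|$. Introduce the finite quantities
$$
X_j=[\partial_th_j](Z_j)+[\nabla_y^2h_j](Z_j),\qquad Y=\varepsilon[k](Z),\qquad S=X_1+X_2+Y .
$$
Our aim is to prove $S\le CA$.

*Step 2: the source terms.* We have $H_z=-H_t/c$ and
$$c^2H_{zz}=\partial_th_1(t-z/c,y)-\partial_th_1(t-z/c-1,y).$$
So (4.4) gives
$$
[H_t]+[H_z]+[H_{zz}]+[\nabla_y^2H]\le CX_1\quad\text{for all }z\ge0. \tag{4.11}
$$
Moreover, $|h_1-H|\le\int_0^{1+z/c}|\partial_th_1(t-s,y)|\,ds$ and $h_2-H-k=\int_z^ZH_z(t,z',y)\,dz'$. By (4.4) and (4.11),
$$
[h_1-H]\le CD^2X_1\ \text{ on }[D,D+1],\qquad [h_2-H-k]\le CD^2X_1\ \text{ on }[Z-D-1,Z-D],
$$
and $[k_t](z)+\varepsilon[k](z)\le C\varpi(z-Z)S$ for all $z$.

The Gagliardo–Nirenberg inequality $\|\nabla_y\theta\|_{L^4}^2\le C\|\theta\|_{L^\infty}\|\nabla_y^2\theta\|_{L^2}$ in $\mathbb R^{N-1}$ gives
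$$[\,|\nabla_y\theta|^2]\le C\delta_0[\nabla_y^2\theta].\tag{4.12}$$
Consequently,
$$[\mathcal R](z)\le C\,\Sigma(z)\max_{|s|\le1}(|U'|+|U''|)(z+s),\qquad \Sigma:=[\theta_t]+[\theta_z]+[\theta_{zz}]+[\nabla_y^2\theta].$$
On $[D-1,Z-D+1]$, Lemma 2.1 gives $|U'|+|U''|\le C\varepsilon$, and hence $|V''|\le C\varepsilon^2$. In particular, $|m-V'(z+\theta)|\le C\varepsilon^2$ on the support of $\chi_2'$. Up to a factor $C$, we therefore have the following bounds.

| Range of $z$ | $\Sigma$ | $[\mathcal R]$ | $[\mathcal T]$ |
|---|---|---|---|
| $(-\infty,D]$ | $\varpi(z)S$ | $\min(1,e^{\mu z})\varpi(z)S$ | $\varepsilon\min(1,e^{\mu z})\varpi(z)S$ |
| $[D,D+1]$ | $D^2S$ | $\varepsilon D^2S$ | $\varepsilon D^2S$ |
| $[D+1,Z-D-1]$ | $S$ | $\varepsilon S$ | $0$ |
| $[Z-D-1,Z-D]$ | $DS/\varepsilon$ | $DS$ | $\varepsilon D^2S$ |
| $[Z-D,\infty)$ | $\varpi(z-Z)S$ | $\varpi(z-Z)S$ | $\varepsilon\varpi(z-Z)S$ |

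It follows that
$$
[\mathcal R]+[m\chi_2k]\le CS\,G,\qquad [\mathcal T]\le C\varepsilon D^2S\,G, \tag{4.13}
$$
where
$$G(z)=(1+z_+)\,\omega(z)^2\,\mathbf 1_{\{z\le D+1\}}+\varepsilon\,\omega(z)^2+(1+|z-Z|)\,\mathbf 1_{\{z\ge Z-D-1\}}.$$
For $\zeta\le0$ one has $N_\zeta(G)\le e^{\sigma\zeta}\|e^{-\sigma z}G\|_{L^2}\le Ce^{\sigma\zeta}$. For $0\le\zeta\le Z$ one has $N_\zeta(G)\le C(\varepsilon+De^{-\sigma(d(\zeta)-D)_+})$. Using $\varepsilon Z\le C$, and estimating the two values $\zeta=Z_j$ directly, we get
$$
N_{Z_j}(G)\le C,\qquad\int_{-\infty}^\zeta N_{\zeta'}(G)\,d\zeta'\le CD^2\omega(\zeta)\quad\text{for }\zeta\le Z. \tag{4.14}
$$
Finally, $\min(1,e^{\lambda t})\le\omega(ct)^2\le\omega(z)^2e^{2\sigma|x_1|}$. So (4.2) gives $[F]\le CA\omega^2$ and $\|F\|_\zeta\le CA\,\omega(\zeta)$.

*Step 3: the remainders.* Apply Lemma 4.3 to (4.10), and absorb $\mathcal N$ by taking $\delta_0$ small. Then
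$$
\|p\|_\zeta\le C\big(\|q\|_\zeta+A\,\omega(\zeta)+S\,N_\zeta(G)\big). \tag{4.15}
$$
Since $q$ is bounded,
$$q(t,z,y)=\int_0^\infty e^{-\varepsilon\gamma\tau}(\varepsilon p+\mathcal T)(t-\tau,z-c\tau,y)\,d\tau.$$
The weight $\varpi(z-ct)$ is constant along these characteristics. Minkowski's inequality and (4.13)–(4.15) therefore give, for $\zeta\le Z$,
$$
\|q\|_\zeta\le\frac1c\int_{-\infty}^\zeta\|\varepsilon p+\mathcal T\|_{\zeta'}\,d\zeta'\le C\varepsilon\int_{-\infty}^\zeta\|q\|_{\zeta'}\,d\zeta'+C(A+\varepsilon D^4S)\,\omega(\zeta).
$$

For $z\le0$ we have $q=\tilde Q+V(z)-V(z+h_1)$, and (3.3) implies $\tilde Q=O(e^{2\sigma z-\sigma_0|x|/2})$. With (2.4), this shows that $[q](z)=O(e^{2\sigma z})$ as $z\to-\infty$. Also $[q](z)=O(\varpi(z))$ for $z\ge0$. Hence $\sup_{\zeta\le0}e^{-\sigma\zeta}\|q\|_\zeta$ is finite.

For small $\varepsilon$, the last inequality bounds this supremum by $C(A+\varepsilon D^4S)$. We then apply Gronwall's lemma on $[0,Z]$, where $\varepsilon Z\le C$. Since $\varepsilon D^4=\varepsilon^{1/5}$, we conclude that
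$$
\|q\|_{Z_j}\le C(A+\varepsilon^{1/5}S),\qquad\|p\|_{Z_j}\le C(A+S),\qquad j=1,2. \tag{4.16}
$$

*Step 4: the phase equations.* On the support of $\psi_j$ we have $\theta=h_j$. Multiply the first equation of (4.10) by $\psi_j$ and integrate in $z$. By (4.7),
$$
\int\psi_j\,\mathcal Lp\,dz=-\int p\,\big(\psi_j''+c\psi_j'+f'(U)\psi_j\big)\,dz .
$$
The expression in parentheses, multiplied by $e^{2\sigma|z-Z_j|}$, tends to zero in $L^2(\mathbb R)$ by (F1) and dominated convergence. Furthermore, for any function $\varphi(z)$, (4.4) implies
$$
\Big[\int g\varphi\,dz\Big](Z_j)\le\|e^{2\sigma|\cdot-Z_j|}\varphi\|_{L^2}\,\|g\|_{Z_j}.
$$
Using (4.9), (4.12) and (4.16), we arrive at
$$
\partial_th_1-\Delta_yh_1=g_1,\qquad\partial_th_2-\Delta_yh_2+\bar mk=g_2,
$$
where $\bar m=m\int\psi_2\ge\varepsilon/C$ and
$$[g_j](Z_j)\le CA+(C\delta_0+o(1))S .$$
The sign in front of $\bar m$ is positive because the integral in (4.9) is close to $-1$ for $j=2$.

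By (4.5), $X_1\le C[g_1](0)$. The mismatch $k$ solves
$$k_t-\Delta_yk+\bar mk=g_2-(H_t-\Delta_yH)(t,Z,y).$$
So (4.5) with $\kappa=\bar m$, together with (4.11), gives $X_2+Y\le C([g_2](Z)+X_1)$. Altogether,
$$S\le CA+(C\delta_0+o(1))S.$$
Fixing $\delta_0$ small, we obtain $S\le CA$ for small $\varepsilon$.

*Step 5: conclusion.* On the cylinder in (4.3), one has $|z-Z_j|\le M+2\le D$ for some $j$, and hence $|\tilde P|\le|p|+C|h_j|$. By (4.16), the integral of $p^2$ over the cylinder is at most $C_MA^2\varpi(x_1^0)^{-2}$. By (4.6) with $\kappa=0$ and $z=Z_j$, the integral of $h_j^2$ is at most $C_MX_j^2(1+|x_1^0|)^{-1/4}$. This proves (4.3). $\square$

## 5. Large time behavior under complete propagation

Let $(u,v)$ be the solution of Theorem 1.1, and let $(P,Q)$ be as in Section 2. We assume (1.5), except in the last paragraph of the section.

### 5.1. Comparison with the scalar solution

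By [2], the function $\rho(t,x)=w(t,x)-\phi(\xi(x)+c_0t)$ tends to zero as $|t|+|x|\to\infty$. Define
$$
\mathcal D_\varepsilon(T)=\sup_{t\le T,\ x\in\overline\Omega}\big|P(t,x)-\rho(t,x)+\rho(t-Z/c,x)\big| .
$$
Using (2.1), fix $\delta\in(0,\delta_0/3]$ so small that $b\le-a/4$ whenever $|P|\le3\delta$ and $\hat d\ge M_0$. Then fix $R>L$ such that $|\rho|\le\delta$ for $\max(|t|,|x|)\ge R$, and put $M_1=\max(M_0,2R)$.

We call $T$ *admissible* if $\mathcal D_\varepsilon(T)\le\delta$. In that case, for $t\le T$, one has $|P|\le3\delta$ unless both $|x|<R$ and $\min(|t|,|t-Z/c|)<R$. Consequently,
$$
|P|\le3\delta\ \text{ if }|x|\ge R,\qquad b\le-a/4\ \text{ if }\hat d\ge M_1 . \tag{5.1}
$$

**Lemma 5.1.** *Let $\alpha=1/(4(N+3))$. There is $\mu_1>0$ such that, for small $\varepsilon$, admissible $T$ and $t\le T$,*
$$|P|\le C_M(1+|x_1|)^{-\alpha}\quad\text{if }\hat d\le M\le D-2,\tag{5.2}$$
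$$|Q|\le C\varepsilon^{1/(N+2)},\qquad|P|\le C\big(\varepsilon^{1/(N+2)}+e^{-\mu_1\hat d}\big).\tag{5.3}$$
*The constants do not depend on $\varepsilon$ or $T$.*

**Proof.** *Step 1: the two layers.* Let $\chi_R$ be a cutoff which vanishes in $B(0,R)$ and equals $1$ outside $B(0,R+1)$. The pair $(U,V)(x_1+ct)+\chi_R(P,Q)$ solves (4.1) with
$$
F=\chi_R\big(f(U+P)-f(U)\big)-\big(f(U+\chi_RP)-f(U)\big)-2\nabla\chi_R\cdot\nabla P-P\Delta\chi_R .
$$
This force is supported in $R\le|x|\le R+1$. By (3.2), (3.3) and (5.1), Proposition 4.1 applies with $A$ independent of $\varepsilon$ and $T$.

Since $P$ is bounded and uniformly Lipschitz, $|P(t_0,x^0)|^{N+3}$ is at most $C$ times the integral in (4.3) when $|x^0|\ge R+2$. This gives (5.2), which is trivial for the remaining $x^0$.

*Step 2: the recovery variable.* For $x^0\in\overline\Omega$, put
$$\vartheta(x)=e^{-\sqrt{a/2}\,|x-x^0|},\qquad\mathcal E(t)=\int_\Omega\vartheta\,(\varepsilon P^2+Q^2)\,dx .$$
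When we differentiate $\mathcal E$ using (2.5), the terms in $PQ$ cancel:
$$
\frac{\mathcal E'}{2\varepsilon}=\int_\Omega\Big(\vartheta\big(-|\nabla P|^2+bP^2-\gamma Q^2+EP\big)-P\,\nabla\vartheta\cdot\nabla P\Big).
$$
We have $|P\,\nabla\vartheta\cdot\nabla P|\le\vartheta(|\nabla P|^2+aP^2/8)$ and $EP\le aP^2/16+CE^2$. By (5.1), if $\gamma\varepsilon\le a/16$, then $\mathcal E'\le-2\gamma\varepsilon\mathcal E+C\varepsilon I$, where
$$I(t)=\int_\Omega\vartheta\big(P^2\mathbf 1_{\{\hat d\le M_1\}}+E^2\big)\,dx.$$
As $\mathcal E$ is bounded,
$$
\mathcal E(t)\le C\varepsilon\int_{-\infty}^te^{-2\gamma\varepsilon(t-s)}I(s)\,ds. \tag{5.4}
$$
Each point $x$ satisfies $\hat d\le M_1$ during a total time of at most $4M_1/c$. With (2.6), this gives $\mathcal E\le C\varepsilon$. Since $Q$ is bounded and uniformly Lipschitz and $\partial\Omega$ is smooth, $|Q(t,x^0)|^{N+2}\le C\mathcal E(t)$. The first bound in (5.3) follows.

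*Step 3: away from the layers.* Consider
$$B=C'\Big(\varepsilon^{1/(N+2)}+\sum_{j=1}^2e^{-\mu_1|\xi+ct-Z_j|}\Big),$$
which satisfies the Neumann condition. If $\mu_1\le\mu$ is small and $C'$ is large, then (2.6), (5.1) and Step 2 give
$$B_t-\Delta B-bB\ge aB/8\ge|E|+|Q|\quad\text{where }\hat d>M_1.$$
Moreover, $B\ge|P|$ where $\hat d\le M_1$. By (3.3), the same holds when $-t$ or $|x|$ is large. The maximum principle gives $|P|\le B$. $\square$

**Lemma 5.2.** *For small $\varepsilon$, every $T\in\mathbb R$ is admissible, and $\sup_T\mathcal D_\varepsilon(T)\to0$ as $\varepsilon\to0$.*

**Proof.** The function $\mathcal D_\varepsilon$ is continuous and nondecreasing, and it tends to zero as $T\to-\infty$. It therefore suffices to show that its supremum over admissible $T$ tends to zero with $\varepsilon$. Suppose not. Then there are $\varepsilon_n\to0$, admissible times $t_n$ and points $x_n$ such that
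$$
\liminf_{n\to\infty}\big|P_n(t_n,x_n)-\rho(t_n,x_n)+\rho(t_n-Z/c,x_n)\big|>0. \tag{5.5}
$$
Here $c$ and $Z$ depend on $n$, and we pass to subsequences freely.

If $\hat d(t_n,x_n)\to\infty$, all three terms in (5.5) tend to zero, by (5.3) and the decay of $\rho$. So we may assume that $x_{n,1}+ct_n-Z_j\to z_\infty\in\mathbb R$ for a fixed $j$. Put $\tau_n=t_n-Z_j/c$. Since $Z\to\infty$, the term with $\rho$ that belongs to the other layer tends to zero. Thus (5.5) becomes
$$
\liminf_{n\to\infty}\big|(-1)^{j-1}P_n(t_n,x_n)-\rho(\tau_n,x_n)\big|>0. \tag{5.6}
$$
Set $w_n=u_n$ if $j=1$, and $w_n=u_*-u_n$ if $j=2$.

*Case 1: $(x_n)$ is bounded.* Then $\tau_n\to\tau\in\mathbb R$. By (F1) and (5.3), $v_n(t_n+\cdot,\cdot)$ converges locally uniformly for $t\le0$, to $0$ if $j=1$ and to $v_*$ if $j=2$. By (1.3) and parabolic estimates, $w_n(t_n+\cdot,\cdot)$ converges to a bounded solution $\tilde w$ of (1.2) for $t\le0$. With $z=\xi(x)+c_0(t+\tau)$, we have
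$$\tilde w-\phi(z)=\lim_{n\to\infty}(-1)^{j-1}P_n(t_n+t,x).$$
Lemma 5.1 now gives, for every $M$,
$$
|\tilde w-\phi(z)|\le Ce^{-\mu_1|z|},\qquad|\tilde w-\phi(z)|\le C_M(1+|x_1|)^{-\alpha}\ \text{ if }|z|<M .
$$
Hence $\tilde w-\phi(x_1+c_0(t+\tau))\to0$ uniformly as $t\to-\infty$. By Lemma 2.2, $\tilde w=w(\tau+\cdot,\cdot)$. This contradicts (5.6).

*Case 2: $|x_n|\to\infty$.* Now $\rho(\tau_n,x_n)\to0$, and $w_n(t_n+\cdot,x_n+\cdot)$ converges to a solution $\tilde w$ of the Nagumo equation in $(-\infty,0]\times\mathbb R^N$. The two bounds of Case 1 hold with $z=x_1+c_0t+z_\infty$. In the second one, the factor $(1+|x_1|)^{-\alpha}$ is replaced by a translate if $x_{n,1}$ converges, and by zero if $|x_{n,1}|\to\infty$. Lemma 2.2 gives $\tilde w=\phi(z)$. So $P_n(t_n,x_n)\to0$, which again contradicts (5.6). $\square$

### 5.2. Proofs of Theorems 1.2 and 1.3

**Proof of Theorem 1.2.** Fix $\varepsilon$ so small that Lemmas 5.1 and 5.2 apply and $M_1\le D-2$. Then (5.2) and (5.4) hold for all times.

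On the set $\{\hat d\le M_1\}$ one has $|x_1|\ge ct-Z-M_1$. Also, $E$ decays exponentially as $t\to+\infty$, by Lemma 2.1. Hence $I(t)=O(t^{-2\alpha})$, and (5.4) gives $\mathcal E(t)=O(t^{-2\alpha})$, both uniformly in $x^0$. The Lipschitz bounds imply
$$\varepsilon|P(t,x^0)|^{N+2}+|Q(t,x^0)|^{N+2}\le C\mathcal E(t).$$
The difference $(\hat U,\hat V)-(U,V)(x_1+ct)$ also decays exponentially as $t\to+\infty$. We obtain (1.7) with $\beta=2\alpha/(N+2)$.

Statement (1.8) follows by using (1.7) for large $t$ and (3.3) for the remaining times. Star-shaped and directionally convex obstacles satisfy (1.5) by [2]. $\square$

**Proof of Theorem 1.3.** Under (1.5), Lemma 5.2 gives
$$u=\hat U+\rho(t,x)-\rho(t-Z/c,x)+o(1)$$
uniformly. By (F1) and (2.3), replacing $\xi(x)$ by $x_1$ in all three terms changes their sum by a uniform $o(1)$. This is the first formula in (1.9). The second formula and (1.10) follow from (2.6) and (5.3).

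Conversely, let $K$ satisfy only (A1), and assume (1.10). By (3.2) and (F1), every locally uniform limit of $u$ as $\varepsilon\to0$ solves (1.2) and differs from $\phi(x_1+c_0t)$ by $O(e^{\lambda t})$. By Lemma 2.2, $u\to w$ locally uniformly. Since $Z\to\infty$, (1.10) implies
$$\sup\{|W(t,x)|:x_1+c_0t>M\}\to0\quad\text{as }M\to\infty.$$
This gives (1.5). $\square$

## References

[1] K. Agladze, J. P. Keener, S. C. Müller, A. Panfilov, Rotating spiral waves created by geometry, *Science* 264 (1994), 1746–1748.

[2] H. Berestycki, F. Hamel, H. Matano, Bistable traveling waves around an obstacle, *Comm. Pure Appl. Math.* 62 (2009), 729–788.

[3] H. Berestycki, F. Hamel, H. Matano, Front propagation through a perforated wall, arXiv:2406.04688.

[4] J. Brasseur, J. Coville, Propagation phenomena with nonlocal diffusion in presence of an obstacle, arXiv:2004.13360.

[5] G. A. Carpenter, A geometric approach to singular perturbation problems with applications to nerve impulse equations, *J. Differential Equations* 23 (1977), 335–367.

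[6] P. Carter, B. de Rijk, B. Sandstede, Stability of traveling pulses with oscillatory tails in the FitzHugh–Nagumo system, *J. Nonlinear Sci.* 26 (2016), 1369–1444.

[7] M. Courdurier, E. Paduro, Propagation failure in heterogeneous FitzHugh–Nagumo systems via coupled upper and lower solutions, arXiv:2609.14944.

[8] B. de Rijk, J. van Winden, Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations, arXiv:2601.05832.

[9] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977), 335–361.

[10] S. P. Hastings, On the existence of homoclinic and periodic orbits for the FitzHugh–Nagumo equations, *Quart. J. Math. Oxford* 27 (1976), 123–134.

[11] A. Hoffman, H. J. Hupkes, E. S. Van Vleck, Entire solutions for bistable lattice differential equations with obstacles, *Mem. Amer. Math. Soc.* 250 (2017).

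[12] C. K. R. T. Jones, Stability of the travelling wave solution of the FitzHugh–Nagumo system, *Trans. Amer. Math. Soc.* 286 (1984), 431–469.

[13] C. K. R. T. Jones, N. Kopell, R. Langer, Construction of the FitzHugh–Nagumo pulse using differential forms, in *Patterns and Dynamics in Reactive Media*, IMA Vol. Math. Appl. 37, Springer, 1991, 101–115.

[14] T. Kapitula, Multidimensional stability of planar travelling waves, *Trans. Amer. Math. Soc.* 349 (1997), 257–269.

[15] B. Muckenhoupt, Weighted norm inequalities for the Hardy maximal function, *Trans. Amer. Math. Soc.* 165 (1972), 207–226.

[16] C. V. Pao, *Nonlinear Parabolic and Elliptic Equations*, Plenum Press, 1992.

[17] J. Rauch, J. Smoller, Qualitative theory of the FitzHugh–Nagumo equations, *Adv. Math.* 27 (1978), 12–44.

[18] W.-J. Sheng, Propagation phenomena in spatial periodic bistable reaction-diffusion equations around an obstacle, arXiv:2611.10820.

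[19] A. Talidou, A. Burchard, I. M. Sigal, Near-pulse solutions of the FitzHugh–Nagumo equations on cylindrical surfaces, arXiv:2004.06878.

[20] T. Tsujikawa, T. Nagai, M. Mimura, R. Kobayashi, H. Ikeda, Stability properties of traveling pulse solutions of the higher dimensional FitzHugh–Nagumo equations, *Japan J. Appl. Math.* 6 (1989), 341–366.

[21] Y.-Y. Yan, W.-J. Sheng, Transition fronts of monotone bistable reaction-diffusion systems around an obstacle, arXiv:2603.22890.

[22] E. Yanagida, Stability of fast travelling pulse solutions of the FitzHugh–Nagumo equations, *J. Math. Biol.* 22 (1985), 81–104.
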